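\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\rr}{\mathbb R}
\newcommand{\cc}{\mathbb C}
\newcommand{\ch}{\mathfrak h}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cX}{\mathcal X}
\newcommand{\Epp}{\mathcal E_{\rm pp}}
\newcommand{\Esc}{\mathcal E_{\rm scatt}}
\newcommand{\one}{\mathbf 1}
\newcommand{\p}{\partial}
\newcommand{\x}{\langle x\rangle}
\newcommand{\coinf}{C_0^\infty}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

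\begin{document}

\title[Klein-Gordon scattering with critical thresholds]{Scattering theory for Klein-Gordon equations with indefinite energy and critical thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the charged Klein-Gordon equation
\[
(\p_t-iv(x))^2\phi+\epsilon^2(x,D_x)\phi=0
\]
on $\rr^d$, with mass $m\geq0$, long-range coefficients, and Coulomb singularities of any strength up to the critical one. The conserved energy may have finitely many non-positive directions; for $m>0$ this finiteness is automatic. G\'erard proved asymptotic completeness for $m>0$, assuming among other things that the thresholds $\pm m$ are not critical points and that the long-range part of $v$ has a sign at infinity.

Without these assumptions, we prove that the wave operators exist and are complete modulo a finite dimensional space $\cN$ of bound states of zero energy. For $m>0$, completeness in the usual sense holds if and only if $\cN=\{0\}$. This is the case for potentials with a Coulomb tail. It fails for some $v\in\coinf(\rr^3)$, so the threshold hypothesis cannot simply be dropped.
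\end{abstract}
\maketitle

\section{Introduction}

\subsection{Klein-Gordon equations with indefinite energy}
A charged scalar field in a static electromagnetic background obeys
\begin{equation}\label{kg}
(\p_t-iv(x))^2\phi+\epsilon^2(x,D_x)\phi=0,
\end{equation}
where $\epsilon^2$ is elliptic and tends to $-\Delta+m^2$ at infinity. The Cauchy data $f^t=(\phi(t),-i\p_t\phi(t))$ evolve according to
\[
f^t=e^{-itB}f,\qquad B=-\begin{pmatrix}0&\one\\ h&2v\end{pmatrix},\qquad h=\epsilon^2-v^2,
\]
and the \emph{energy} $[f,f]=\|f_1\|^2+(f_0|hf_0)$ is conserved. For strong potentials the energy is indefinite, and $B$ can have non-real eigenvalues \cite{SSW} and Jordan blocks. We ask whether every solution is still, for large times, the sum of a bound state and a free wave.

\subsection{Scattering theory}
Kako \cite{K} constructed wave operators for rapidly decaying potentials, on bounded spectral intervals away from $\pm m$. The spectral theory of $B$ in spaces with an indefinite metric is developed in \cite{J,LNT}.

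The closest work to ours is that of G\'erard \cite[Thms.~4.3, 4.5]{G}. He proves existence and completeness of short- and long-range wave operators on the whole energy space, for $m>0$ and $v$ relatively compact with respect to $\epsilon$. Besides decay conditions, he assumes:
\begin{itemize}
\item[(A3)] $\Ker h=\{0\}$;
\item[(B1)] a condition on $v$ which excludes real eigenvalues outside $[-m,m]$;
\item[(B2)] $\pm m$ are not critical points of $B$;
\item[(C)] the long-range part of $v$ has constant sign near infinity.
\end{itemize}
He lists Coulomb singularities and the case $m=0$ as open problems.

Georgescu, G\'erard and H\"afner \cite{GGH} later proved resolvent and propagation estimates, also for $m=0$, on intervals free of thresholds and critical points. They point out that these should extend \cite{G} to the massless case. We know of no description of the scattering when a threshold is a critical point.

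\subsection{Description of the results}
Let $\Epp$ be the closed span of the generalized eigenvectors of $B$, and $\Esc$ its orthogonal for the energy (see Sect.~\ref{main} for a small adjustment when (A3) fails). Set $\cN=\Epp\cap\Esc$.
\begin{enumerate}
\item The space $\cN$ is finite dimensional, and the wave operators are unitary from the free energy space \emph{onto} $\Esc/\cN$ (Thm.~\ref{wave}). None of (A3), (B1), (B2), (C) is needed. Coulomb singularities are allowed whenever $h$ is bounded below. The mass may vanish, provided $h$ has finitely many non-positive eigenvalues.
\item A solution is asymptotically the sum of a bound state, a free wave and an $\cN$-valued term if and only if it is orthogonal to $\cN$ (Thm.~\ref{all}). For $m>0$, the conclusion of \cite{G} holds if and only if $\cN=\{0\}$ (Thm.~\ref{crit}).
\item If $m>0$ and $v$ has a non-zero Coulomb tail, then $\cN=\{0\}$ (Thm.~\ref{coul}).
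\item There is $v\in\coinf(\rr^3)$ satisfying all hypotheses of \cite{G} except (B2), for which both the existence and the completeness of the usual wave operators fail (Thm.~\ref{counter}).
\end{enumerate}

The proof combines classical ideas. From indefinite metric theory we take the invariant subspace theorem of Pontryagin and Naimark, and the passage to the quotient by a neutral subspace \cite{B,La,N}. Pontryagin's theorem was applied to local energy decay for wave equations in \cite{MST}. In the quotient we run the Enss argument \cite{E}, with parametrices of Isozaki-Kitada type \cite{IK} whose phases are found by iteration, as in \cite{Y,GY}. We do not diagonalize $B$, which is why (C) disappears.

\subsection{Some open problems}
We do not treat the massless case when $h$ has infinitely many negative eigenvalues, as for $v=\x^{-\mu}$ with $0<\mu<1$. In the example of Thm.~\ref{counter} we only bound the growth of the group from below.

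\subsection{Plan of the paper}
Sect.~\ref{setup} contains the hypotheses and Sect.~\ref{main} the results. The parametrices are built in Sect.~\ref{tech}. Thm.~\ref{wave} is proved in Sect.~\ref{ac} and the other theorems in Sect.~\ref{proofs}. Three appendices deal with indefinite forms, Fourier integral operators and absence of eigenvalues.

\subsection{Notation}
We set $\ch=L^2(\rr^d)$, $d\geq1$, and $\omega(\xi)=(\xi^2+m^2)^{1/2}$. We also write $\omega$ for $\omega(D)$. The class $S^\rho$ consists of the smooth functions on $\rr^d\times(\rr^d\setminus0)$ with $\p_x^\alpha\p_\xi^\beta a=O(\x^{\rho-|\alpha|})$, locally uniformly in $\xi$. If moreover $\xi$ stays in a compact subset of $\rr^d\setminus0$ on $\supp a$, we write $a\in S^\rho_c$. Finally
\[
\Sigma=\{\lambda\in\rr:|\lambda|\geq m\},\qquad p(\lambda)=h-2\lambda v-\lambda^2 .
\]

\section{Concrete Klein-Gordon equation}\label{setup}

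\subsection{Assumptions}
Let $m\geq0$ and $\mu>0$. The following hypotheses are in force throughout.
\begin{itemize}
\item[(H1)] $\epsilon^2=\sum D_jc^{jk}D_k+\sum(b_jD_j+D_jb_j)+r+m^2$, where $c^{jk}-\delta^{jk}$, $b_j$, $r$ are real functions of $x$ in $S^{-\mu}$ and $[c^{jk}]\geq c_0>0$.
\item[(H2)] $v\in L^2_{\rm loc}$ is real, and the form $h(u,u)=(u|\epsilon^2u)-\|vu\|^2$ on $\coinf(\rr^d)$ is bounded below and closable. If $\ch^1$ is the domain of its closure, $\langle v\rangle^{1/2}\one_{\{|x|\leq R\}}:\ch^1\to\ch$ is compact for all $R$.
\item[(H3)] For some $R_0\geq1$ and $\mu_s>1$ we have $\one_{\{|x|>R_0\}}v=v_l+v_s$, where $v_l\in S^{-\mu}$ is real, $v_s\langle D\rangle^{-1}$ is compact, and $\x^{\mu_s}v_s^k\langle D\rangle^{-k}$ is bounded for $k=1,2$.
\item[(H4)] If $m=0$, the operator $h$ defined by (H2) is such that $\one_{]-\infty,0]}(h)$ has finite rank.
\end{itemize}
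The \emph{short-range case} is $\mu>1$. We fix a real smooth function $\theta$, supported in $\{|x|>R_0\}$ and equal to $1$ near infinity. By (H1) and (H3),
\begin{equation}\label{delta}
\Delta_\theta:=(\epsilon^2-v^2)\theta-\theta\omega^2\ \text{ is compact from }H^3\text{ to }\ch .
\end{equation}

\begin{lemma}\label{ims}
Multiplication by any such $\theta$ is bounded from $\ch^1$ to $H^1$ and from $H^1$ to $\ch^1$. The maps $v\theta,|v|^{1/2}:\ch^1\to\ch$ are compact, and $\sigma_{\rm ess}(h)\subset[m^2,\infty[$.
\end{lemma}
\begin{proof}
Take $\chi_0^2+\chi_1^2=1$ with $\chi_0\in\coinf$, $\supp\chi_1\subset\{|x|>R_0\}$ and $\chi_1=1$ on $\supp\theta$. The IMS formula reads
\[
h(\chi_0u,\chi_0u)+h(\chi_1u,\chi_1u)=h(u,u)+(u|qu),\qquad q\in\coinf .
\]
On functions supported in $\{|x|>R_0\}$, $h$ differs from $\sum D_jc^{jk}D_k+m^2$ by a form which is compact on $H^1$. This gives the boundedness, and the compactness then follows from (H2) and (H3). If $u_n\rightharpoonup0$ in $\ch^1$, the same formula gives $h(u_n,u_n)\geq m^2\|u_n\|^2+o(1)$.
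\end{proof}

\subsection{The energy space}
Fix a bounded operator $W\geq0$ on $\ch$ with two properties: $h_+=h+W$ is non-negative and injective, and $W^{1/2}$ is compact from $\cQ$ to $\ch$, where $\cQ$ is the completion of $\ch^1$ for the norm $\|h_+^{1/2}u\|$. The choice $W=2|h|\one_{]-\infty,0[}(h)+\one_{\{0\}}(h)$ always works. If $m>0$, then $\cQ=\ch^1$. We set
\[
\cE=\cQ\oplus\ch,\qquad [f,g]=h(f_0,g_0)+(f_1|g_1),
\]
and $\Dom B=\{f\in\cQ\oplus\ch^1:hf_0+2vf_1\in\ch\}$. The symbol $\perp$ refers to $[\cdot,\cdot]$. Observe that $[f,g]=(f|(\one-K)g)_\cE$ with $K$ compact, and that $\cE^\perp=\Ker B$.

For $m>0$, elimination of $f_1$ gives
\begin{equation}\label{pencil}
(B-\lambda)f=g\iff f_1=-\lambda f_0-g_0,\quad p(\lambda)f_0=(\lambda+2v)g_0-g_1 .
\end{equation}
For any $m$, the eigenvectors with real eigenvalue $\lambda\neq0$ are the vectors $e=(u,-\lambda u)$ with $u\in\Ker p(\lambda)\subset\ch^1$. They satisfy
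\begin{equation}\label{pair}
[e,g]=\lambda\,(u|(\lambda+2v)g_0-g_1),\qquad g\in\ch^1\oplus\ch .
\end{equation}

\begin{proposition}
$-iB$ generates a $C_0$-group on $\cE$ which preserves $[\cdot,\cdot]$. Outside $\Sigma$, the spectrum of $B$ consists of isolated eigenvalues of finite algebraic multiplicity.
\end{proposition}
\begin{proof}
Let $B_+$ be $B$ with $h$ replaced by $h_+$. It is symmetric on the Hilbert space $\cE$. For $z=\pm i$, the equation $(B_+-z)f=g$ is equivalent to
\[
f_0=-(g_0+f_1)/z,\qquad (h_+-2zv+1)f_1=zg_1-h_+g_0 ,
\]
which is solvable in $\ch^1$ by the Lax-Milgram lemma. So $B_+$ is selfadjoint. The operator $B$ is a compact perturbation of $B_+$, and it is symmetric for $[\cdot,\cdot]$. This proves the first claim, and shows that $B-z$ is Fredholm for $z\notin\rr$. For $z\in\,]-m,m[$ it is Fredholm by \eqref{pencil} and Lemma~\ref{ims}. The analytic Fredholm theorem concludes the proof.
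\end{proof}

\subsection{Examples}\label{ex}
(a) If $\|vu\|^2\leq a(u|\epsilon^2u)+C\|u\|^2$ with $a<1$, then (H2) holds and $\ch^1=H^1$. In particular, hypotheses (A1), (A2), (A4) of \cite{G} imply (H1)--(H4).

(b) Let $d\geq3$, $\epsilon^2=-\Delta+m^2$, and let $v$ differ from a finite sum $\sum Z_j|x-x_j|^{-1}$ by a bounded function. Then (H2) holds if $|Z_j|\leq(d-2)/2$ for all $j$; otherwise $h$ is unbounded below. Indeed, by \cite[Thm.~1.2]{F},
\[
-\Delta-\tfrac{(d-2)^2}{4}|x|^{-2}\geq c_s(-\Delta)^s-1,\qquad 0<s<1 .
\]
Together with $|x|^{-1}\leq C(-\Delta)^{1/2}$ and the IMS formula, this gives $h(u,u)\geq c\|u\|^2_{H^s}-C\|u\|^2$ for $\frac12<s<1$, whence the compactness in (H2). The form is closable because it is $H^1$-continuous and comes from a symmetric operator on the $H^1$-dense space $\coinf(\rr^d\setminus\{x_j\})$.

(c) Let $d\geq3$, $m=0$, $\epsilon^2=-\Delta$, and let $v$ be as in (a) with $\limsup_{x\to\infty}|xv|<(d-2)/2$. By the IMS formula and Hardy's inequality, we can take $W=C\one_{\{|x|\leq R\}}$. Then (H4) holds and $\cE=\dot H^1\oplus L^2$. Zero eigenvalues and resonances of $h$ are allowed.

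\subsection{The free dynamics}
Let $\cE_\infty=\omega^{-1}\ch\oplus\ch$, and let $B_\infty$ be the generator for $\epsilon=\omega$, $v=0$. For $\sigma=\pm$ set $\iota_\sigma g=2^{-1/2}(\omega^{-1}g,-\sigma g)$. Then $\cE_\infty=\iota_+\ch\oplus\iota_-\ch$ isometrically, and $B_\infty\iota_\sigma=\iota_\sigma\sigma\omega$. The \emph{modified free dynamics} is the unitary family
\[
U(t)\iota_\sigma=\iota_\sigma e^{-iS_\sigma(t,D)},
\]
where the real functions $S_\sigma$ are defined in Subsect.~\ref{mod}. In the short-range case, $U(t)=e^{-itB_\infty}$.

We fix a bounded map $\cJ:\cE_\infty\to\cE$ such that $(\cJ-\theta)\iota_\sigma\chi(D)$ is compact for all $\chi\in\coinf(\rr^d\setminus0)$. If $\|u\|_\cQ\leq C\|\omega u\|$ we take $\cJ=\one$. This covers (c), and also (a) and (b) when $m>0$.

In general we can take $\cJ=h_+^{-1/2}\omega\oplus\one$. To see this, let $X=\theta\omega^{-1}\chi(D)$. By \eqref{delta}, $h_+X-X\omega^2$ is compact. Hence $\psi(h_+)X-X\psi(\omega^2)$ is compact for resolvents $\psi$, and so for all $\psi\in C_0([0,\infty[)$. The choice $\psi(s)=s^{1/2}/(1+s)$ shows that $h_+^{1/2}X-\chi(D)$ is compact, as required.

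\section{Main results}\label{main}

\subsection{Bound and scattering states}
Let $\cR_\lambda=\bigcup_k\Ker(B-\lambda)^k$, and let $\Epp$ be the closed span of all the $\cR_\lambda$, $\lambda\in\cc$. If $m>0$, let $P_0$ be the Riesz projection of $B$ at $0$, which vanishes under (A3). If $m=0$, let $P_0=0$. We set
\[
\Esc=\Epp^\perp\cap\Ker P_0,\qquad \cN=\Epp\cap\Esc .
\]
These spaces are invariant under $e^{-itB}$.

\begin{proposition}\label{struct}
\begin{enumerate}
\item $\cN$ is finite dimensional, $\Epp+\Esc=\cN^\perp$, and
\[
\cN=\bigoplus_{\lambda\in\Sigma}\cR_\lambda\cap\cR_\lambda^\perp .
\]
\item On $\Esc$ the energy is non-negative, and $[f,f]^{1/2}$ is equivalent to $\dist(f,\cN)$. On the Hilbert space $\cH=\Esc/\cN$ the flow induces a unitary group $e^{-itA}$, and $A$ has no eigenvalues.
\item There is a bounded real rational function $\tau\not\equiv0$, with poles in the resolvent set of $B$, such that
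\[
\tau(B)\cN=\{0\},\qquad \sup_{t\in\rr}\|\tau(B)^2e^{-itB}\|<\infty .
\]
\end{enumerate}
\end{proposition}
The proof is in Appendix~\ref{pont}. By (3), non-real eigenvalues are zeros of $\tau$, and each $\cR_\lambda$ equals $\Ker(B-\lambda)^k$ for some $k$.

\subsection{Existence and completeness of wave operators}
\begin{theorem}\label{wave}
Assume {\rm(H1)--(H4)}. For each $g\in\cE_\infty$ there is $f^\pm\in\Esc$, unique modulo $\cN$, such that
\begin{equation}\label{asy}
\dist\big(e^{-itB}f^\pm-\cJ U(t)g,\ \cN\big)\to0,\qquad t\to\pm\infty .
\end{equation}
The wave operators $\Omega^\pm:g\mapsto f^\pm+\cN$ are unitary from $\cE_\infty$ onto $\cH$, and $e^{-itA}\Omega^\pm=\Omega^\pm e^{-itB_\infty}$.
\end{theorem}

\begin{theorem}\label{all}
Assume {\rm(H1)--(H4)} and let $f\in\cE$.
\begin{enumerate}
\item If $f\in\cN^\perp$, there are $f_{\rm pp}\in\Epp$, $g^\pm\in\cE_\infty$ and $n^\pm(t)\in\cN$ such that
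\begin{equation}\label{exp}
e^{-itB}f=e^{-itB}f_{\rm pp}+\cJ U(t)g^\pm+n^\pm(t)+o(1),\qquad t\to\pm\infty .
\end{equation}
\item If $f\notin\cN^\perp$, then for every $f_{\rm pp}\in\Epp$ the function $\dist(e^{-itB}(f-f_{\rm pp}),\cN)$ is unbounded on both half-lines. In particular \eqref{exp} fails.
\item Let $\tau_0(\lambda)=\pi(\lambda)(\lambda^2+c^2)^{-\deg\pi}$, where $\pi$ is the minimal polynomial of $B|_\cN$ and $c$ is large. For every $f$, the vector $\tau_0(B)^2f$ has an expansion \eqref{exp} with $n^\pm=0$.
\end{enumerate}
\end{theorem}

\subsection{Completeness in the usual sense}
\begin{theorem}\label{crit}
Assume {\rm(H1)--(H4)}, and if $m=0$ assume $\Ker B=\{0\}$. The following are equivalent:
\begin{enumerate}
\item the energy is non-degenerate on $\cR_\lambda$ for all $\lambda\in\Sigma$, that is, $\cN=\{0\}$;
\item $\cE=\Epp\oplus\Esc$;
\item every $f\in\cE$ has an expansion \eqref{exp} with $n^\pm=0$.
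\end{enumerate}
In this case $\Omega^\pm$ are unitary from $\cE_\infty$ onto $(\Esc,[\cdot,\cdot])$, and for $m>0$ they are symplectic. A sufficient condition is that $(u|(\lambda+v)u')$ be non-degenerate on $\Ker p(\lambda)$ for all $\lambda\in\Sigma\setminus0$.
\end{theorem}
Under (B1) and (B2), the only possible eigenvalues in $\Sigma$ are $\pm m$, and the energy is definite on $\cR_{\pm m}$. So we recover the theorems of \cite{G}, with a different choice of long-range modifier.

\begin{theorem}\label{coul}
Let $d\geq2$, $m>0$ and $\epsilon^2=-\Delta+m^2$. Assume that $v$ satisfies {\rm(H2)}, is locally bounded outside a finite set, and equals $Z|x|^{-1}+O(|x|^{-2})$ at infinity with $Z\neq0$. Then $\cN=\{0\}$.
\end{theorem}

\begin{theorem}\label{counter}
Let $d=3$, $m>0$ and $\epsilon^2=-\Delta+m^2$. There is a radial $v\in\coinf(\rr^3)$ with $\Ker h=\{0\}$ such that:
\begin{enumerate}
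\item $\cN\neq\{0\}$;
\item $\sup_{0\leq s\leq t}\|e^{-isB}|_{\Esc}\|\geq ct^{1/4}$ for some $c>0$ and all large $t$;
\item for some $g\in\cE_\infty$, no $f\in\cE$ satisfies $e^{-itB}f-e^{-itB_\infty}g\to0$ as $t\to+\infty$.
\end{enumerate}
\end{theorem}

\section{Technical estimates}\label{tech}
In this section we fix a frequency sign $\sigma$ and a time direction $\pm$. We set $\kappa=\pm\sigma$ and $\gamma(x,\xi)=\kappa\,x\cdot\xi/(|x||\xi|)$.

\subsection{Phases and modifiers}\label{mod}
Let $\tilde\epsilon^2(x,\xi)=\sum c^{jk}\xi_j\xi_k+2\sum b_j\xi_j+r+m^2$.

\begin{lemma}\label{eik}
There are $0<\nu<1$, $\delta>0$ and a real $\Phi\in S^{1-\nu}$ such that, for $\varphi=x\cdot\xi+\Phi$, the function
\[
\tilde\epsilon^2(x,\p_x\varphi)-(\sigma\omega(\xi)+v_l(x))^2
\]
agrees on $\{\gamma\geq-\frac34,\ |x|\geq1\}$ with an element of $S^{-1-\delta}$. If $\mu>1$ we take $\Phi=0$.
\end{lemma}
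\begin{proof}
The case $\mu>1$ is clear. Otherwise choose $\nu<\mu$ and an integer $N$ with $N\nu<1<(N+1)\nu$. The function in question is $2\xi\cdot\p_x\Phi+F(\p_x\Phi)$, where $F(\eta)-|\eta|^2$ is a quadratic polynomial in $\eta$ with coefficients in $S^{-\nu}$.

Let $\zeta\in S^0$ be real, supported in $\{\gamma\geq-\frac78,|x|\geq\frac12\}$, and equal to $1$ near the set in the statement. For $G\in S^{-\rho}$ with $0<\rho<1$, put
\[
\mathcal IG=\frac\kappa2\,\zeta\int_0^\infty\big(G(x+s\kappa\xi,\xi)-G(s\kappa\xi,\xi)\big)\,ds .
\]
If $\gamma\geq-\frac78$, then $|x+s\kappa\xi|\geq c(|x|+s|\xi|)$. Write the integrand as $\int_0^1x\cdot\p_xG(s'x+s\kappa\xi,\xi)ds'$ for the terms without $x$-derivatives, and differentiate it directly for the others. This gives $\mathcal IG\in S^{1-\rho}$. Moreover $2\xi\cdot\p_x\mathcal IG=-G$ on the set in the statement.

Define $\Phi_0=0$ and $\Phi_{n+1}=\mathcal IF(\p_x\Phi_n)$. By induction, for $1\leq n\leq N$,
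\[
\Phi_n-\Phi_{n-1}\in S^{1-n\nu},\qquad F(\p_x\Phi_n)-F(\p_x\Phi_{n-1})\in S^{-(n+1)\nu}.
\]
For $\Phi=\Phi_N$ the error is the last difference with $n=N$.
\end{proof}

Let $\eta\neq0$. By the implicit function theorem, for $\pm t\geq t_0(\eta)$ with $t_0$ locally bounded, the function
\[
(x,\xi)\mapsto t\sigma\omega(\xi)+x\cdot\eta-\varphi(x,\xi)
\]
has a unique critical point with $(x/t,\xi)$ close to $(\sigma\nabla\omega(\eta),\eta)$. We let $S_\sigma(t,\eta)$ be the critical value. For the remaining $t$ we put $S_\sigma=t\sigma\omega$.

Let $\chi,\chi_1\in\coinf(\rr^d\setminus0)$ be real, with $\chi_1=1$ near $\supp\chi$. Choose real smooth functions $\alpha,\tilde\alpha$ such that $\alpha(s)=0$ for $s\leq-\frac34$, $\alpha(s)=1$ for $s\geq-\frac23$, $\tilde\alpha(s)=0$ for $s\leq-\frac12$, and $\tilde\alpha(s)+\tilde\alpha(-s)=1$. With the operators $j(\varphi,\cdot)$ of Appendix~\ref{fio}, set
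\begin{gather*}
a=\theta(x)\chi_1(\xi)\alpha(\gamma),\qquad \tilde a=\theta(x)\chi(\xi)\tilde\alpha(\gamma),\\
Tg=2^{-1/2}\big(j(\varphi,a\omega^{-1})g,\,-\sigma j(\varphi,a)g\big).
\end{gather*}
The next lemma shows that the time-independent modifier $T$ is equivalent to $U(t)$.

\begin{lemma}\label{stat}
Let $\hat g\in\coinf(\rr^d\setminus0)$, with $\chi_1=1$ on $\supp\hat g$. As $t\to\pm\infty$,
\[
Te^{-it\sigma\omega}g-\theta U(t)\iota_\sigma g\to0\ \text{ in }\cE,\qquad U(t)\iota_\sigma g\rightharpoonup0 .
\]
\end{lemma}
\begin{proof}
We treat $t\to+\infty$. Let $u_t=j(\varphi,a)e^{-it\sigma\omega}g$, and let $M\not\ni0$ be a compact neighborhood of $\supp\hat g$. Take $\psi\in\coinf(\rr^d\setminus0)$ equal to $1$ near $\sigma\nabla\omega(M)$. Integration by parts in $\xi$ shows that $(1-\psi(x/t))u_t\to0$ in $H^1$. The Fourier transform of $\psi(x/t)u_t$ at $\eta$ is
\[
\Big(\frac t{2\pi}\Big)^d\iint e^{it\left(y\cdot(\xi-\eta)-\sigma\omega(\xi)+t^{-1}\Phi(ty,\xi)\right)}\psi(y)a(ty,\xi)\hat g(\xi)\,dy\,d\xi .
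\]
On the support of the integrand, $t^{-1}\Phi(ty,\xi)$ is $O(t^{-\nu})$ with all derivatives, and $a(ty,\xi)$ is independent of $t$ for large $t$. For $\eta\notin M$, integration by parts in $y$ gives $O((t\langle\eta\rangle)^{-\infty})$.

For $\eta\in M$, the limiting phase has the single critical point $(\sigma\nabla\omega(\eta),\eta)$. There $\gamma=1$, and the Hessian has determinant $\pm1$ and signature $0$. Stationary phase gives $e^{-iS_\sigma(t,\eta)}\hat g(\eta)+O(t^{-\nu})$, uniformly on $M$.

So $u_t-e^{-iS_\sigma(t,D)}g\to0$ in $H^1$, while $u_t\to0$ in $H^1_{\rm loc}$. Apply this to $g$ and $\omega^{-1}g$, and use Lemma~\ref{ims}.
\end{proof}

\subsection{Propagation estimates}
\begin{lemma}\label{prop}
$T$ maps $\ch$ into $\Dom B$, and $Y=BT-T\sigma\omega$ is compact from $\ch$ to $\cE$. For some $\delta>0$, all $\pm t\geq0$ and all $\hat g\in\coinf(\rr^d\setminus0)$,
\[
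\|Ye^{-it\sigma\omega}j(\varphi,\tilde a)^*\|\leq C\langle t\rangle^{-1-\delta},\qquad
\|Ye^{-it\sigma\omega}g\|\leq C_g\langle t\rangle^{-1-\delta}.
\]
Moreover $j(\varphi,\tilde a)e^{-it\sigma\omega}\to0$ strongly as $t\to\mp\infty$.
\end{lemma}
\begin{proof}
The components of $Tg$ lie in $H^2$ and are supported in $\supp\theta$, so $Tg\in\Dom B$. The first component of $Yg$ vanishes. The second is $-2^{-1/2}$ times
\[
(2\pi)^{-d/2}\int\big(\epsilon^2-(\sigma\omega(\xi)+v)^2\big)(e^{i\varphi}a)\,\omega(\xi)^{-1}\hat g(\xi)\,d\xi .
\]
We expand this using Lemma~\ref{eik}. For the terms containing $v_s$ we write $v_s^k=Z_k(1-\Delta)\x^{-\mu_s}$, with $Z_k$ bounded by (H3). After decreasing $\delta$, we obtain a finite sum of operators of two types:
\begin{itemize}
\item $Zj(\varphi,r_1)$, with $Z$ bounded and $r_1\in S_c^{-1-\delta}$;
\item $j(\varphi,r_2)$, with $r_2\in S_c^{-1}$ supported in $\{\gamma\leq-\frac23\}$.
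\end{itemize}
All of them are compact by Lemma~\ref{fiolem}.

The kernel of $j(\varphi,r_k)e^{-it\sigma\omega}j(\varphi,\tilde a)^*$ is an integral in $\xi$ with phase $\varphi(x,\xi)-\varphi(y,\xi)-t\sigma\omega(\xi)$. The gradient of this phase is
\[
x-z+O(\x^{1-\nu}+\langle y\rangle^{1-\nu}),\qquad z=y+|t|\kappa\nabla\omega(\xi).
\]
Since $\gamma(y,\xi)\geq-\frac12$, we have $\gamma(z,\xi)\geq-\frac12$ and $|z|\geq c(|y|+|t|)$. Suppose that $\gamma(x,\xi)\leq-\frac23$, or that $|x|\leq c_1|t|$ with $c_1$ small. Then $|x-z|\geq c(|x|+|y|+|t|)$, and integration by parts shows that the kernel is $O((1+|x|+|y|+|t|)^{-\infty})$. The remaining piece is controlled by
\[
\|\one_{\{|x|\geq c_1|t|\}}j(\varphi,r_1)\|\leq C\langle t\rangle^{-1-\delta}\|j(\varphi,\x^{1+\delta}r_1)\| .
\]
This proves the first bound. The second is proved in the same way with $y=0$.

Finally, for $\mp t\geq0$ we have $|x-t\sigma\nabla\omega|\geq c(|x|+|t|)$ on $\supp\tilde a$. This gives the strong convergence on functions with $\hat g\in\coinf$, hence on $\ch$.
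\end{proof}

\section{Existence and completeness of wave operators}\label{ac}
We prove Thm.~\ref{wave} for $t\to+\infty$; the other direction is symmetric. We write $f^t=e^{-itB}f$, and $\tau$ is the function of Prop.~\ref{struct}.

\subsection{Existence}
Let $\mathcal D$ be the dense space of data $g=\sum\iota_\sigma g_\sigma$, where $\hat g_\sigma\in\coinf(\rr^d\setminus0)$ vanishes near the zeros of $\tau(\sigma\omega)$. Fix $\sigma$, take $\chi_1=1$ on $\supp\hat g_\sigma$, and set
\[
w(t)=\tau(B)^2Te^{-it\sigma\omega}\tau(\sigma\omega)^{-2}g_\sigma .
\]
By Prop.~\ref{struct}(3) and Lemma~\ref{prop},
\[
\Big\|e^{-isB}\frac d{dt}e^{itB}w(t)\Big\|\leq C\langle t\rangle^{-1-\delta},\qquad s\in\rr,\ t\geq0 .
\]
So $f_\sigma=\lim e^{itB}w(t)$ exists, its orbit is bounded on $\rr$, and $f_\sigma^t-w(t)\to0$.

Since $Y$ is compact, the resolvent identity shows that
\begin{equation}\label{inter}
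\tau(B)T-T\tau(\sigma\omega)\ \text{ is compact}.
\end{equation}
Therefore
\begin{equation}\label{exact}
f_\sigma^t-Te^{-it\sigma\omega}g_\sigma\to0 .
\end{equation}
By Lemma~\ref{stat}, $f=f_++f_-$ satisfies $f^t-\theta U(t)g\to0$ and $f^t\rightharpoonup0$. We may replace $\theta$ by $\cJ$ here.

For $e\in\cR_\lambda$, the function $[e,f^t]$ is $e^{-i\bar\lambda t}$ times a polynomial. It is bounded on $\rr$ and tends to $0$ at $+\infty$, so it vanishes. In the same way $P_0f=0$. Thus $f\in\Esc$. By \eqref{delta} and weak convergence,
\[
[f,f]=\lim\,[\theta U(t)g,\theta U(t)g]=\|g\|^2_{\cE_\infty}.
\]

On $\Esc$, $\dist(f^t,\cN)$ is equivalent to the constant $[f,f]^{1/2}$. This has two consequences. First, \eqref{asy} determines $f^+$ modulo $\cN$. Second, the isometry $\Omega^+$ and the relation \eqref{asy} extend from $\mathcal D$ to $\cE_\infty$. The intertwining relation follows from \eqref{exact}.

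\subsection{Completeness}
Suppose that the orthogonal complement $\cH'$ of $\Ran\Omega^+$ in $\cH$ is not zero. It reduces $A$, and $A$ has no eigenvalues. So there is a compact interval $I$, avoiding $0$, $\pm m$ and the zeros of $\tau$, such that $\cH_I=\one_I(A)\cH'\neq\{0\}$. From now on $A$ is restricted to $\cH_I$, where it is bounded and invertible.

By Wiener's theorem there are $t_n\to+\infty$ such that $e^{-it_nA}\to0$ weakly. For $u\in\cH_I$ put $u_n=e^{-it_nA}u$.

\emph{Step 1: lifting to $\cE$.} As $\tau(B)\cN=\{0\}$, the operator $\tau(B)$ induces a bounded map $\cH\to\Esc$. Compose it with $\tau(A)^{-1}$ to get a bounded map $\Gamma:\cH_I\to\Esc$. The class of $\Gamma u$ is $u$, and $e^{-itB}\Gamma=\Gamma e^{-itA}$. Hence $B\Gamma=\Gamma A$. Since $A$ is invertible, this means that $\Gamma u=(\Lambda u,-\Lambda Au)$, where $\Lambda:\cH_I\to\ch^1$ is bounded and $h\Lambda=\Lambda A^2+2v\Lambda A$. Consequently
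\begin{equation}\label{form}
[\Gamma u,w]=(\Lambda A^2u+2v\Lambda Au|w_0)-(\Lambda Au|w_1),\qquad w\in\ch^1\oplus\ch .
\end{equation}

\emph{Step 2: away from the mass shell.} Write $\{\lambda^2:\lambda\in I\}=[c-\delta_1,c+\delta_1]$, and choose $\delta_1<\delta_2<|c-m^2|$. Take $\chi\in\coinf(\rr^d\setminus0)$ real and equal to $1$ on $\{|\omega^2-c|\leq\delta_2\}$. Let $X=(1-\chi(D))\theta\Lambda$. The equation for $\Lambda$ gives
\[
(\omega^2-c)X-X(A^2-c)=K_1:=(1-\chi(D))(2\theta v\Lambda A-\Delta_\theta^*\Lambda).
\]
The operator $K_1:\cH_I\to H^{-3}$ is compact. Since $\|A^2-c\|\leq\delta_1$, iteration gives the norm convergent series
\[
X=\sum_{k\geq0}(\omega^2-c)^{-k-1}K_1(A^2-c)^k .
\]
So $X$ is compact into $H^{-1}$. It is bounded into $H^1$, hence compact into $\ch$. By (H2), $(1-\theta)\Lambda$ is also compact into $\ch$. Thus
\begin{equation}\label{off}
\Lambda u_n-\chi(D)\theta\Lambda u_n\to0\ \text{ in }\ch .
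\end{equation}

\emph{Step 3: outgoing and incoming parts.} With this $\chi$, define for each $\sigma$ and each time direction
\[
G^\pm_\sigma(s)=Te^{-is\sigma\omega}j(\varphi,\tilde a)^*,\qquad R^\pm_\sigma(s)=iYe^{-is\sigma\omega}j(\varphi,\tilde a)^*,\qquad \pm s\geq0 .
\]
The operators $R^\pm_\sigma(s)$ are compact, and their norms are integrable in $s$. For $f=\Gamma u$ and $y\in\ch$,
\[
\frac d{ds}[f^{t+s},G^\pm_\sigma(s)y]=[f^{t+s},R^\pm_\sigma(s)y].
\]
The orbit of $f$ is bounded, and $f^{t_n+s}\rightharpoonup0$ for each $s$. By dominated convergence,
\begin{equation}\label{dom}
\int_{\pm s\geq0}\ \sup_{\|y\|\leq1}\big|[f^{t_n+s},R_\sigma^\pm(s)y]\big|\,ds\to0 .
\end{equation}

In the outgoing case we integrate over $[0,\infty[$, and the boundary term at infinity vanishes. Indeed, let $\iota_\sigma g\in\mathcal D$ with $\chi_1=1$ on $\supp\hat g$. By \eqref{exact},
\[
\lim_{s\to+\infty}[f^{t+s},Te^{-is\sigma\omega}g]=(e^{-itA}u|\Omega^+\iota_\sigma g)_\cH=0 .
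\]
By density this extends to $g=j(\varphi,\tilde a)^*y$.

In the incoming case we integrate over $[-t_n,0]$. Define $g\in\ch$ by $[f,T\,\cdot\,]=(g|\,\cdot\,)$. The boundary term is then
\[
[f,G^-_\sigma(-t_n)y]=(j(\varphi,\tilde a)e^{-it_n\sigma\omega}g|y).
\]
It is $o(1)\|y\|$ by the last statement of Lemma~\ref{prop}. With \eqref{dom} we obtain, in all four cases,
\begin{equation}\label{enss}
\sup_{\|y\|\leq1}\big|[\Gamma u_n,G^\pm_\sigma(0)y]\big|\to0 .
\end{equation}

\emph{Step 4: conclusion.} For fixed $\sigma$, the products $a\tilde a$ for the two time directions add up to $\theta^2\chi$. By Lemma~\ref{fiolem},
\[
\sum_{\sigma,\pm}G^\pm_\sigma(0)y=\sqrt2\,\big(\theta\omega^{-1}\chi(D)y,\,0\big)+K_2y .
\]
Here $K_2:\ch\to\ch\oplus\ch$ is compact, and $K_2y$ is supported in $\supp\theta$. On that set, $v\Lambda Au_n\to0$ in $L^2$ by Lemma~\ref{ims}. So \eqref{form} and \eqref{enss} give $\chi(D)\omega^{-1}\theta\Lambda A^2u_n\to0$.

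Since $u$ is arbitrary and $A$ is invertible, $\chi(D)\theta\Lambda u_n\to0$. By \eqref{off}, $\Lambda u_n\to0$ in $\ch$ for every $u\in\cH_I$. Using \eqref{form} and the compactness of $|v|^{1/2}\Lambda$, we find
\[
\|u\|_\cH^2=[\Gamma u_n,\Gamma u_n]=(\Lambda A^2u_n+2v\Lambda Au_n|\Lambda u_n)+\|\Lambda Au_n\|^2\to0 .
\]
This contradicts $\cH_I\neq\{0\}$, and Thm.~\ref{wave} is proved. \qed

\section{Proofs of Thms.~\ref{all}--\ref{counter}}\label{proofs}

\subsection{Proof of Thm.~\ref{all}}
Statement (1) follows from $\cN^\perp=\Epp+\Esc$ and Thm.~\ref{wave}.

For (2), note that $f-f_{\rm pp}\notin\cN^\perp$. So it suffices to show that if $f^t$ is bounded in $\cE/\cN$ on a half-line, say $t\geq0$, then $f\in\cN^\perp$. Let $n\in\cN$. The function $[n,f^t]$ is a bounded exponential polynomial with real frequencies, hence a finite sum $\sum c_\lambda e^{-i\lambda t}$. The means $t^{-1}\int_0^te^{i\lambda s}f^sds$ have a weak limit point $e$ in $\cE/\cN$, and $e^s=e^{-i\lambda s}e$ modulo $\cN$. Then $\cN+\cc e$ is a finite dimensional invariant space, so $e\in\Epp$. Hence $c_\lambda=[n,e]=0$.

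For (3), $\tau_0(B)$ is symmetric and annihilates $\cN$, so $\tau_0(B)f\in\cN^\perp$. Apply $\tau_0(B)$ to the expansion \eqref{exp} of this vector. The term $n^\pm(t)$ disappears. Moreover
\[
\tau_0(B)\cJ U(t)g-\cJ U(t)\tau_0(B_\infty)g\to0 .
\]
This holds on $\mathcal D$ by Lemma~\ref{stat} and the analog of \eqref{inter} for $\tau_0$, and then on $\cE_\infty$ by density. \qed

\subsection{Proof of Thm.~\ref{crit}}
The equivalence of (1) and (2) follows from Prop.~\ref{struct}, and (1) implies (3) by Thm.~\ref{all}(1). Under our assumptions $\cN\cap\Ker B=\{0\}$. So if $\cN\neq\{0\}$, then $\cN^\perp\neq\cE$, and (3) fails by Thm.~\ref{all}(2).

For $m>0$, the symplectic form is a multiple of the charge
\[
q(f,g)=(f_1|g_0)+(f_0|g_1)-2(f_0|vg_0).
\]
On $\Ker P_0$ it equals $-[f,B^{-1}g]$, so $\Omega^\pm$ preserve it.

Finally, by \eqref{pair} the energy on $\Ker(B-\lambda)$ is $2\lambda(u|(\lambda+v)u')$. If it is non-degenerate, then $\cR_\lambda=\Ker(B-\lambda)$, because $\Ran(B-\lambda)\perp\Ker(B-\lambda)$. \qed

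\subsection{Proof of Thm.~\ref{coul}}
Hypotheses (H1)--(H4) clearly hold. Let $\lambda_0=-m\,{\rm sgn}Z$. If $\lambda\in\Sigma\setminus\{\lambda_0\}$, any $u\in\Ker p(\lambda)$ vanishes near infinity by Lemma~\ref{kato}. By unique continuation, $u=0$. It remains to show that $\cR=\cR_{\lambda_0}$ is non-degenerate.

Near infinity, $p(\lambda_0)=-\Delta+2m|Z||x|^{-1}+O(|x|^{-2})$. Let
\[
\mathcal G=\{u:(1-\theta)u\in\ch^1,\ \nabla(\theta u)\in L^2,\ \x^{-1/2}u\in L^2\}.
\]
By the IMS formula, $p(\lambda_0)$ is a bounded form on $\mathcal G$, coercive up to a compact term. So the Fredholm alternative applies to it.

Suppose that $u\in\mathcal G$ and that $w=p(\lambda_0)u$ decays rapidly, meaning that $\x^kw$ is in $L^2$ near infinity for all $k$. Test the equation against $\zeta^2u$, where $\zeta=\theta(x/R)\x^k\langle\varepsilon x\rangle^{-k}$. For large $R$ this gives
\[
\|\nabla(\zeta u)\|^2+m|Z|\,\||x|^{-1/2}\zeta u\|^2\leq\|u\nabla\zeta\|^2+|(\zeta u|\zeta w)| .
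\]
Outside a compact set $|\nabla\zeta|\leq C_k\zeta/|x|$, so that part of the first term on the right is absorbed. Letting $\varepsilon\to0$, we see that $u$ and $\nabla u$ decay rapidly.

Put $N=(B-\lambda_0)|_\cR$. By \eqref{pencil} and induction, $\Ker N$ is finite dimensional and all vectors in $\cR$ decay rapidly. As $N$ is nilpotent, $\dim\cR<\infty$. By \eqref{pencil}, \eqref{pair} and the Fredholm alternative,
\[
\Ran N=\cR\cap(\Ker N)^\perp .
\]
The left side has dimension $\dim\cR-\dim\Ker N$. The dimension of the right side exceeds this number by $\dim(\Ker N\cap\cR^\perp)$. So the $N$-invariant space $\cR\cap\cR^\perp$ contains no eigenvector, and is therefore zero. \qed

\subsection{Proof of Thm.~\ref{counter}}
By scaling, it suffices to treat one small value of $m$. Let $r=|x|$. On functions $x_1g(r)$, the Laplacian acts as $\Delta_5=\p_r^2+4r^{-1}\p_r$ on $g\in L^2(r^4dr)$. Let $\cE^1$ be the space of data whose two components have this form. For radial $v$, the natural projection onto $\cE^1$ commutes with $B$ and is symmetric for the energy.

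\emph{Step 1: a threshold eigenvector of zero energy.} Let $0<\eta<1$. Take $\chi_1,\chi_2\geq0$ in $\coinf(]1,1+\eta[)$ with disjoint supports and $\int\chi_j^2dr=1$. Take a smooth $0\leq\vartheta\leq1$, equal to $0$ for $r\leq2$ and to $1$ for $r\geq3$. For $s\in[0,\pi/2]$, set
\[
w_s=\chi_1\cos s-\chi_2\sin s,\qquad V=m\vartheta+\beta w_s,\qquad v=V-m\in\coinf(\rr^3),
\]
where $\beta=\beta(s)>0$ is given by
\[
\beta^2=\min_g\frac{\int(|g'|^2+m^2(1-\vartheta^2)|g|^2)r^4dr}{\int w_s^2|g|^2r^4dr}.
\]
The minimum is taken over radial $g\in\dot H^1(\rr^5)$. A test function equal to $1$ on $[0,2]$ shows that $\beta\leq\beta_0$ for $m\leq1$, with $\beta_0$ an absolute constant. We fix $\eta$ with $16\eta\beta_0^2\leq1$.

The minimizer $g$ solves $(-\Delta_5+m^2-V^2)g=0$ and is regular at $0$, so it is unique up to a factor. We take it real, with numerator equal to $1$. It equals $cr^{-3}$ for $r\geq3$, with $c\neq0$. Hence it is bounded in $L^2(r^4dr)$, uniformly in $m$ and $s$. By perturbation theory for a simple eigenvalue, $I(s)=\int Vg^2r^4dr$ is continuous.

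Clearly $I(0)>0$. For $s=\pi/2$ we have $\beta^2\int\chi_2^2g^2r^4dr=1$, so
\[
I(\pi/2)\leq Cm-(\beta_0\|\chi_2\|_\infty)^{-1}<0
\]
for small $m$. We fix $s$ with $I(s)=0$, and put $u=x_1g$ and $n=(u,-mu)$. Then $Bn=mn$, and $[n,n]=2m(u|Vu)=0$.

\emph{Step 2: $\Ker h=\{0\}$.} If $y$ vanishes on the unit sphere, then
\[
\beta^2\|w_sy\|^2\leq4\eta\beta_0^2\|\nabla y\|^2\leq\tfrac14\|\nabla y\|^2 .
\]
Since $v^2\leq2\beta^2w_s^2+2m^2\one_{\{r\leq3\}}$, Hardy's inequality gives $h(y,y)>0$ for such $y\neq0$ and small $m$. So the radial operator $h_\ell$ of angular momentum $\ell$ has at most one non-positive eigenvalue.

Now $h=p(m)+2mV-m^2$, so $h(u,u)=-m^2\|u\|^2<0$. For $\ell=0,1$, the non-positive eigenvalue is therefore negative. For $\ell\geq2$ and small $m$, $h_\ell\geq4r^{-2}+2mv+m^2>0$, because $p(m)\geq0$ for $\ell=1$. This proves the claim. It also shows that the energy has exactly one negative direction on $\cE^1$.

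\emph{Step 3: proof of (1).} The kernel of $B-m$ in $\cE^1$ is $\cc n$. By \eqref{pencil}, the equation $(B-m)f=n$ in $\cE^1$ amounts to $f_0=x_1g_1$ with
\[
(-\Delta_5+m^2-V^2)g_1=2Vg .
\]
A solution $g_1$ which is regular at $0$ equals $a_0+mcr^{-1}+a_1r^{-3}$ for $r\geq3$. Let $R\to\infty$ in the identity
\[
r^4(g_1g'-gg_1')\big|_{r=R}=2\int_0^RVg^2r^4dr .
\]
Since $I(s)=0$, we get $a_0=0$. The function $r^{-1}$ is not in $L^2(r^4dr)$ at infinity, so $\cR_m\cap\cE^1=\cc n$. Hence $n\in\cR_m\cap\cR_m^\perp\subset\cN$. As there is only one negative direction, $\cN\cap\cE^1=\cc n$.

\emph{Step 4: proof of (2).} Take $\psi\in\coinf([0,2[)$ equal to $1$ on $[0,1]$, and $0\leq\psi_1\in\coinf(]1,2[)$ with $\psi_1\neq0$. Set
\[
\psi_R=(\psi+c_R\psi_1)(r/R),\qquad f_0^R=\psi_Rx_1g_1,\qquad f_1^R=-mf_0^R-u .
\]
By \eqref{pair}, $[n,f^R]=m\|u\|^2+2m(u|Vf_0^R)$. As $Vgg_1r^4\to m^2c^2$ at infinity, we can choose $c_R=O(1)$ so that $[n,f^R]=0$. From $x_1g_1=O(1)$ and $u=O(r^{-2})$ we get
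\[
\|f^R\|\leq CR^{3/2},\qquad (B-m)f^R=n+e^R,\qquad \|e^R\|\leq CR^{-1/2}.
\]

The operator $B$ has finitely many eigenvalues on $\cE^1$. The non-real ones are zeros of $\tau$, and there are no real ones outside $[-m,m]$. Those in $]-m,m[$ are isolated. They are the zeros of the Wronskian of the regular solution with the solution equal to $e^{-kr}(1+kr)r^{-3}$ for $r\geq3$, where $k=(m^2-\lambda^2)^{1/2}$. Near $\lambda=\pm m$ this Wronskian is analytic in $k$, so its zeros do not accumulate.

Take a bounded real rational function $\tau_1$, with poles in the resolvent set, such that $\tau_1(m)=1$ and $\tau_1(B)$ annihilates $\cR_\lambda\cap\cE^1$ for $\lambda\neq m$. Replace $f^R,e^R$ by their images under $\tau_1(B)$. The relations above are preserved, and now $f^R,e^R\in\Esc\cap\cE^1$. Duhamel's formula gives
\[
e^{-it(B-m)}f^R-f^R=-itn-i\int_0^te^{-is(B-m)}e^Rds .
\]
Let $M(t)=\sup_{0\leq s\leq t}\|e^{-isB}|_{\Esc\cap\cE^1}\|$. Then $t\leq CM(t)(R^{3/2}+tR^{-1/2})$, and $R=t^{1/2}$ gives $M(t)\geq ct^{1/4}$.

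\emph{Step 5: proof of (3).} Suppose that every $g$ admits such an $f$. Then $f^t\rightharpoonup0$. The components of $f^t$ in the non-real root spaces therefore tend to $0$ in norm, and we may subtract them. As in Sect.~\ref{ac}, $f$ is then orthogonal to the real root spaces too. So $f\in\Esc$, its class is $\Omega^+g$, and its forward orbit is bounded.

Since $\Omega^+$ is onto and $\cN\cap\cE^1=\cc n$, every vector of $\Esc\cap\cE^1$ has a bounded forward orbit. By the uniform boundedness principle, this contradicts Step 4. \qed

\appendix
\section{Indefinite forms: proof of Prop.~\ref{struct}}\label{pont}
The restriction of $[\cdot,\cdot]$ to a closed subspace $\cX\subset\cE$ is given by the identity plus a compact operator. The Fredholm alternative yields the following facts.
\begin{itemize}
\item $\cX^\circ=\cX\cap\cX^\perp$ is finite dimensional, and $\cX+\cX^\perp=(\cX^\circ)^\perp$.
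\item If the form is non-negative on $\cX$, then $[f,f]^{1/2}$ is equivalent to $\dist(f,\cX^\circ)$ on $\cX$.
\item If $\cX\supset\Ker B$, then $\cX^{\perp\perp}=\cX$.
\end{itemize}

The quotient $\cE/\Ker B$ is a Pontryagin space, with $k$ negative squares say. By Naimark's version \cite{N} of Pontryagin's theorem, a commuting family of unitary operators on such a space has a common invariant non-positive subspace of dimension $k$. Apply this to the group, and let $\cL\subset\cE$ be the preimage of the subspace. Then $\cL$ is finite dimensional and invariant, so $\cL\subset\Epp$. By maximality, the energy is non-negative on $\cL^\perp\supset\Esc$.

Let $\lambda\notin\Sigma$. The Riesz projections at $\lambda$ and $\bar\lambda$ are adjoint to each other. Hence
\begin{equation}\label{riesz}
\cR_\lambda\cap\cR_{\bar\lambda}^\perp\subset\cE^\perp=\Ker B .
\end{equation}
In particular $P_0\Epp^\perp\subset\Ker B$, so $\Epp^\perp=\Esc+\Ker B$. It follows that $\Esc^\perp=\Epp$ and $\Esc^\circ=\cN$.

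The facts above now give (1) and (2), except for the formula for $\cN$ and the absence of eigenvalues. The space $\cN$ is the sum of the spaces $\cN\cap\cR_\lambda$, and $\cR_\lambda\perp\cR_{\lambda'}$ for $\lambda'\neq\bar\lambda$. With \eqref{riesz} this proves the formula. If $f+\cN$ is an eigenvector of $A$, then $\cN+\cc f$ is finite dimensional and invariant. So $f\in\Epp\cap\Esc=\cN$, which is absurd.

For (3), take a real polynomial $\pi_1\neq0$ with $\pi_1(B)\cL=\{0\}$. Let $\tau(\lambda)=\pi_1(\lambda)(\lambda^2+c^2)^{-\deg\pi_1}$ with $c$ large. Then $\tau(B)$ is symmetric and annihilates $\cL$, so it maps $\cE$ into $\cL^\perp$. The neutral vectors of $\cL^\perp$ lie in $(\cL^\perp)^\circ\subset\cL$. Thus $\cN\subset\cL$, and
\[
\|\tau(B)^2e^{-itB}f\|\leq C\dist(e^{-itB}\tau(B)f,\cL)\leq C[\tau(B)f,\tau(B)f]^{1/2}. \qed
\]

\section{Fourier integral operators}\label{fio}
Let $\varphi=x\cdot\xi+\Phi$, with $\Phi\in S^{1-\nu}$ real and $0<\nu<1$. For $a\in S^0_c$ we set
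\[
j(\varphi,a)g(x)=(2\pi)^{-d/2}\int e^{i\varphi(x,\xi)}a(x,\xi)\hat g(\xi)\,d\xi .
\]
The next lemma is standard.

\begin{lemma}\label{fiolem}
$j(\varphi,a)$ is bounded from $\ch$ to every $H^k$. It is compact on $\ch$ if $a\in S_c^{-\delta}$ with $\delta>0$. For $a,a'\in S_c^0$, the operator $j(\varphi,a)j(\varphi,a')^*-j(x\cdot\xi,a\overline{a'})$ is compact on $\ch$.
\end{lemma}
\begin{proof}
The kernel of $j(\varphi,a)j(\varphi,a')^*$ is
\[
(2\pi)^{-d}\int e^{i((x-y)\cdot\xi+\Phi(x,\xi)-\Phi(y,\xi))}a(x,\xi)\overline{a'}(y,\xi)\,d\xi .
\]
All $\xi$-derivatives of $\Phi(x,\xi)-\Phi(y,\xi)$ are $O(|x-y|^{1-\nu})$. So the kernel is $O(\langle x-y\rangle^{-\infty})$, and Schur's test gives boundedness on $\ch$. Derivatives in $x$ only change the amplitude.

By Schur's test again, a kernel with this decay defines a compact operator if it tends to $0$ as $x\to\infty$ with $x-y$ bounded. In that limit $\Phi(x,\xi)-\Phi(y,\xi)\to0$ and $a'(x,\xi)-a'(y,\xi)\to0$. Both compactness statements follow.
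\end{proof}

\section{Absence of eigenvalues}
Results of the following type are known; see \cite{Ka} for $k>0$ and \cite{FS} for $k=0$. We prove the version we need by Kato's method.

\begin{lemma}\label{kato}
Let $Q=k^2+\beta/r$, where $k>0$, or $k=0$ and $\beta>0$. If $u\in H^1(\{|x|>R\})$ solves $\Delta u+Qu=qu$ with $q=O(r^{-2})$, then $u=0$ near infinity.
\end{lemma}
\begin{proof}
Let $L$ be minus the Laplacian on the sphere, and let $w(r)=r^{(d-1)/2}u(r\,\cdot)\in L^2(S^{d-1})$. Then $w''-r^{-2}Lw+Qw=O(r^{-2})w$. With $w_j=r^jw$, set
\begin{align*}
G&=\|w'\|^2+Q\|w\|^2-r^{-2}(w|Lw),\\
G_j&=\|w_j'\|^2+\big(Q-r^{-7/4}+j(j+1)r^{-2}\big)\|w_j\|^2-r^{-2}(w_j|Lw_j).
\end{align*}
The equation gives
\[
(r^2G_j)'=(2+4j)r\|w_j'\|^2+(r^2Q-r^{1/4})'\|w_j\|^2+O(r^{1/4})\|w_j\|\|w_j'\| .
\]
This is non-negative for $r\geq R_1$, with $R_1$ independent of $j\geq0$.

Suppose that $w(r_0)\neq0$ for some $r_0\geq R_1$. For large $j$ we have $G_j(r_0)>0$, hence $G_j>0$ on $[r_0,\infty[$. Now
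\[
r^{-2j}G_j=G+jr^{-1}(\|w\|^2)'+\big(j(2j+1)r^{-2}-r^{-7/4}\big)\|w\|^2 .
\]
Since $\|w\|^2$ is integrable, $(\|w\|^2)'\leq0$ at arbitrarily large $r$, and at such points $G>0$.

Let $\alpha=1$ if $k>0$ and $\alpha=2$ if $k=0$. For large $r$,
\[
(r^\alpha G)'\geq\alpha r^{\alpha-1}\|w'\|^2+(r^\alpha Q)'\|w\|^2-Cr^{\alpha-2}\|w\|\|w'\|\geq0 .
\]
So $G\geq cr^{-\alpha}$ near infinity, and $\int^\infty r^{\alpha-1}(\|w'\|^2+Q\|w\|^2)dr=\infty$. But this integral is finite. For $k>0$ this is because $u\in H^1$. For $k=0$ it follows from Caccioppoli's inequality on dyadic annuli, which gives $r^{1/2}\nabla u\in L^2$ near infinity.
\end{proof}

\end{document}
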